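\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\pr}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\Rlow}{\underline R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Size of the Holevo Gap in Visible Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For visible compression of a memoryless quantum source with shared randomness and no entanglement, we determine how far the optimal rate can exceed the Holevo information. Among sources of dimension $d$ with Holevo information at most $\chi$, the largest rate is $(1-2^{-\chi})\log d$, to within two qubits for integer $\chi$ and $O(\log\log d)$ qubits in general. The largest gap is therefore $\log d-\log\log d+O(1)$. We compute the regularized rate exactly for a family attaining these values at integer $\chi$. In it, one bit of Holevo information costs $\frac12(1+\log d)$ qubits per signal. For every source with a mixed Koashi--Imoto core, we also bound the gap from below by an explicit function of the mixedness and the contraction of a Petz channel. Previously only its positivity was known. All our lower bounds hold under mean local error, and below them the global error tends to one exponentially.
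\end{abstract}

\section{Introduction}
A source draws labels $x$ independently with probabilities $p_x$. Alice sees the labels and sends qubits to Bob, who must output the corresponding states $\omega_x$ on a $d$-dimensional register $W$. They share unlimited classical randomness but no entanglement. The least number of qubits per signal, $\Rcr$, is at least the Holevo information~\cite{horodecki,bcfjs,winter02}
\begin{equation}
 \chi=S(\bar\omega)-\sum_xp_xS(\omega_x),\qquad \bar\omega=\sum_xp_x\omega_x .
\end{equation}
With shared entanglement, $\chi$ classical bits per signal are enough~\cite{bennett}. The gap $\Rcr-\chi$ is thus a price for the absence of entanglement.

The gap vanishes for pure signals~\cite{schumacher} and for commuting signals~\cite{dur,winter02}, and it was conjectured to vanish always~\cite{winter02}. Polloreno~\cite{polloreno} recently proved that it is positive exactly when some signal has a mixed quantum part in the Koashi--Imoto (KI) decomposition~\cite{ki}. That proof passes to a limit along hypothetical codes. It gives no value for the gap and covers only sufficiently small errors. The general rate formula in the same paper is regularized, and its one-copy term is nonadditive. Large separations from $\chi$ are known for a single signal~\cite{jrs,bhn,kl} and for blind compression~\cite{alt}. Neither kind of bound applies to a visible encoder acting on long blocks.

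Here we find the largest gap in each dimension and compute $\Rcr$ exactly for sources that nearly attain it. We also strengthen Polloreno's converse for every source, by making the gap explicit and extending it to every global error below one. For blind compression, an exponential strong converse is due to Kuroiwa~\cite{kuroiwa}.

\emph{A two-qubit example.} Let the label consist of a uniform Pauli matrix $G\in\{I,\sigma_1,\sigma_2,\sigma_3\}$ and a uniform phase $\zeta\in\{\pm1,\pm i\}$. Let $\omega_x$ be maximally mixed on the plane
\[
 \{\ket0\otimes v+\zeta\ket1\otimes Gv:\ v\in\mathbb C^2\}.
\]
Then $\bar\omega=I/4$ and $\chi=1$, and sending the signal itself takes two qubits. Alice and Bob can instead use the seed to pick a basis vector $v$, and compress the resulting pure signals. These average to $\frac12\pr v\oplus\frac14I$, which has entropy $3/2$.

No block code does better. Let $Z$ be any side information about one position of the block, possibly quantum. Each signal is supported in an eigenspace of a reflection, so that reflection also fixes every extension of the signal to $WZ$. Yet a random one of these reflections depolarizes $W$ in the average state. We show that these two facts force
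\[
 I(X:WZ)+S(W|Z)\ge3 .
\]
For a suitable $Z$, the rate of a code is at least each of the two terms. Hence $\Rcr=3/2$. Theorem~\ref{thm:exact} iterates this construction in every dimension. The supplement treats noninteger $\chi$ (Theorem~\ref{thm:all}).

\section{Model and rate bounds}\label{sec:model}
We use the model of~\cite{polloreno}. The alphabet $\mathcal X$ is finite, $p_x>0$, and $\sigma_{XW}=\sum_xp_x\pr x\otimes\omega_x$. Entropies and $\log$ are binary, $h_2$ is the binary entropy, and $F(\rho,\tau)=\norm{\sqrt\rho\sqrt\tau}_1^2$.

A code of length $n$ has a seed $\nu$ independent of the labels, message states on a register $M$ that depend on $(x^n,\nu)$, and decoding channels $\mathcal D_\nu:M\to W^n$. Its rate is $R=n^{-1}\log\dim M$. If $\tau_{X^nW^n}$ is the output averaged over the seed, the two errors are
\begin{equation}
 \delta=\tfrac12\norm{\tau-\sigma^{\otimes n}}_1,\qquad
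 \delta_{\rm loc}=\frac1{2n}\sum_i\norm{\tau_{X_iW_i}-\sigma}_1 .
\end{equation}
The rate $\Rcr$ is the least asymptotic rate compatible with $\delta\to0$. Our converses concern a threshold $\Rlow\le\Rcr$ below which both criteria fail. It is the largest number with the following property: for each $\eta>0$ there are $\delta_0,a,b>0$ such that every code, of any length, obeys
\begin{equation}
 R\le\Rlow-\eta\quad\Longrightarrow\quad \delta_{\rm loc}\ge\delta_0\ \text{ and }\ \delta\ge1-ae^{-bn}.
 \label{eq:threshold}
\end{equation}
For $0\le t\le\frac12$ and $\varepsilon=\sqrt{2t}$, put
\[
 f(t)=2\varepsilon\log(|\mathcal X|d)+2(1+\varepsilon)h_2\Bigl(\frac{\varepsilon}{1+\varepsilon}\Bigr).
\]

On the support of $\bar\omega$, the maximal KI decomposition reads $\omega_x=\bigoplus_jp(j|x)\rho_{jx}\otimes\xi_j$, with $\rho_{jx}$ on the core $Q_j$. Deleting the label-independent factors $\xi_j$ gives the \emph{reduced source} on $\bigoplus_jQ_j$, which has the same Holevo information. Its average state has the form $\bigoplus_jq_j\bar\rho_j$ with states $\bar\rho_j$. Write $J$ for the sector, $\Pi_j$ for the projector onto $Q_j$, and
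\begin{equation}
 r=\sum_{x,j}p_xp(j|x)S(\rho_{jx}),\qquad\text{so that}\qquad
 \chi+r=I(X:J)+\sum_jq_jS(\bar\rho_j).
 \label{eq:r}
\end{equation}
Polloreno's theorem states that $\chi\le\Rcr\le\chi+r$, and that when $r>0$ some positive gap holds at sufficiently small $\delta_{\rm loc}$.

Two further numbers enter our bound, both computed from one copy of the reduced source. For that source let $K_{x,t}=\omega_x^{(1+it)/2}\bar\omega^{-(1+it)/2}$, with powers taken on supports, and define channels
\begin{equation}
 \mathcal P(Y)=\int_{\mathbb R}\frac{\pi\,dt}{2(1+\cosh\pi t)}\sum_xp_xK_{x,t}YK_{x,t}^\dagger,\quad
 \mathcal N=\frac{\id+\mathcal P}2,\quad
 \mathcal E(Y)=\sum_j\Tr(\Pi_jY)\bar\rho_j .
 \label{eq:petz}
\end{equation}
Let $1-g$ be the operator norm of $\mathcal N-\mathcal E$ for the Hilbert norm $\norm{\bar\omega^{-1/4}Y\bar\omega^{-1/4}}_2$. Let $\mu$ be the least eigenvalue of any $\bar\rho_j$ on $Q_j$, and set $C=\mu^{-1}\sum_j\dim Q_j$.

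\begin{theorem}\label{thm:main}
Every source of dimension $d$ satisfies
\begin{equation}
 \chi\le\Rlow\le\Rcr\le(1-2^{-\chi})\log d+2 .
 \label{eq:upper}
\end{equation}
Moreover $g>0$, and if $r>0$ then $\Rlow\ge\chi+\epsilon$, where
\begin{equation}
 \epsilon=\frac{r}{8\ell^2\,[5+\ln(C/r)]},\qquad \ell=\Bigl\lceil\frac{\ln 4C}{g}\Bigr\rceil .
 \label{eq:gap}
\end{equation}
In that case every code with $\delta_{\rm loc}\le\frac12$ has $R\ge\chi+\epsilon-f(\delta_{\rm loc})$.
\end{theorem}

The gap thus lies between $g^2r$ and $r$, up to constant and logarithmic factors. It cannot be bounded below in terms of $r$ and $d$ alone. For nonorthogonal, distinct qubit states $\psi_x$, the signals $(1-t)I/2+t\pr{\psi_x}$ have $r\to1$ as $t\to0$, whereas a shared biased coin gives $\Rcr\le t$.

We next give sources that nearly saturate the upper bound. Let $G_a$ range over the $N^2$ Weyl unitaries on $\mathbb C^N$, so that $\E_aG_aYG_a^\dagger=\E_aG_a^\dagger YG_a=\Tr(Y)I/N$. A \emph{doubling} of $\mathbb C^N$ is the random isometry
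\begin{equation}
 V_{a,\zeta}\,v=\frac{\ket0\otimes v+\zeta\ket1\otimes G_av}{\sqrt2},
 \label{eq:doubling}
\end{equation}
with $a$ and $\zeta\in\{\pm1,\pm i\}$ uniform and independent. Isometries of this shape, with random matrices in place of $G_a$, appear in Polloreno's nonadditivity example. They also underlie the states that Wolff \emph{et al.}~\cite{wolff} use against one-shot blind compression. Compose $k$ independent doublings, of dimensions $N,2N,\ldots,2^{k-1}N$, to obtain $V_x:\mathbb C^N\to\mathbb C^{2^kN}$. The label $x$ lists all $k$ choices.

\begin{theorem}\label{thm:exact}
For all $k,N\ge1$ and every state $\xi$ on $\mathbb C^N$, the source $\omega_x=V_x\xi V_x^\dagger$ has
\begin{equation}
 \Rlow=\Rcr=k+(1-2^{-k})\log N=\chi+(1-2^{-k})S(\xi).
\end{equation}
In particular, $\xi=I/N$ gives $\chi=k$ and $\Rcr=(1-2^{-\chi})\log d+\chi2^{-\chi}$.
\end{theorem}

Mixing $\xi$ lowers the Holevo information and leaves the rate unchanged. Since $r\le S(\xi)$, the theorem also shows that the coefficient of $r$ in $\Rcr\le\chi+r$ cannot be reduced.

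Let $R^*(d,c)$ be the supremum of $\Rcr$ over sources on $\mathbb C^d$ with $\chi\le c$.

\begin{corollary}\label{cor:worst}
For integers $1\le k\le\log d$,
\[
 -1\le R^*(d,k)-(1-2^{-k})\log d\le2 .
\]
For $d\ge4$, the supremum of $\Rcr-\chi$ over sources on $\mathbb C^d$ is within three qubits of $\log d-\log\log d$.
\end{corollary}
\begin{proof}
For the first claim, combine~\eqref{eq:upper} with Theorem~\ref{thm:exact} at $N=\lfloor d/2^k\rfloor$ and $\xi=I/N$, noting that $2^kN>d/2$. Taking $k=\lceil\log\log d\rceil$ gives a gap of at least $\log d-\log\log d-3$. Conversely, with $u=2^{-\chi}\log d$, the bound~\eqref{eq:upper} reads $\Rcr-\chi\le\log d-\log\log d+2-(u-\log u)$, and $u\ge\log u$.
\end{proof}

We do not prove $\Rlow=\Rcr$ for every source, and the exact rate of a general mixed qubit source remains open.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:exact}}\label{sec:proof}
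\subsection{Achievability by a shared pure state}
We use the following coding result~\cite[Prop.~4]{polloreno}, which combines classical channel simulation with Schumacher compression. If $\omega_x=\sum_up(u|x)\varphi_{xu}$ for a finite flag $U$ and states $\varphi_{xu}$, then
\begin{equation}
 \Rcr\le I(X:U)+S(W|U).
 \label{eq:ach}
\end{equation}

To prove the upper bound in~\eqref{eq:upper}, we may assume that $\bar\omega$ is invertible. By polar decomposition there are square matrices $A_x$ with $A_xA_x^\dagger=\omega_x$ and $|\Tr\bar\omega^{1/2}A_x|^2=F(\omega_x,\bar\omega)$. By Carath\'eodory's theorem there are finitely many unit vectors $e_u$ and probabilities $w_u$ such that $\sum_uw_u\pr{e_u}^{\otimes2}$ equals its Haar average. Set $p(u|x)=dw_u\norm{A_xe_u}^2$, and let $\varphi_{xu}$ be the pure state along $A_xe_u$. This decomposes $\omega_x$. Jensen's inequality gives
\[
 D\bigl(p(\cdot|x)\|w\bigr)\le\log\sum_u\frac{p(u|x)^2}{w_u}=\log\frac{d\,(1+\Tr\omega_x^2)}{d+1}\le1,
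\]
so $I(X:U)\le1$.

Let $b_u$ be the unit vector along $\bar\omega^{1/2}e_u$. Since $\sum_udw_u\norm{\bar\omega^{1/2}e_u}^2=1$, Cauchy--Schwarz yields
\[
 \sum_up(u|x)\bra{b_u}\varphi_{xu}\ket{b_u}
 =\sum_udw_u\frac{|\bra{e_u}\bar\omega^{1/2}A_x\ket{e_u}|^2}{\norm{\bar\omega^{1/2}e_u}^2}
 \ge F(\omega_x,\bar\omega)\ge2^{-D(\omega_x\|\bar\omega)} .
\]
The mean of the right side over $x$ is at least $2^{-\chi}$. Dephasing in a basis containing $b_u$ shows that $S(\rho)\le1+(1-\bra{b_u}\rho\ket{b_u})\log d$ for every state $\rho$. Hence $S(W|U)\le1+(1-2^{-\chi})\log d$, and~\eqref{eq:ach} gives the upper bound.

For Theorem~\ref{thm:exact}, an averaged doubling maps $\rho$ to $\frac12\rho\oplus\frac12I/N$. It therefore halves the entropy deficit $\log\dim-S$, and
\begin{equation}
 S\bigl(\E_xV_x\rho V_x^\dagger\bigr)=k+(1-2^{-k})\log N+2^{-k}S(\rho).
 \label{eq:halve}
\end{equation}
Taking $\rho=\xi$ gives the stated value of $\chi$. Now let $U$ sample an eigenvector of $\xi$, independently of $X$. Equations~\eqref{eq:ach} and~\eqref{eq:halve} give $\Rcr\le k+(1-2^{-k})\log N$.

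\subsection{Converse through a single position}
All our lower bounds pass through the quantity
\begin{equation}
 \Lambda(\sigma)=\inf_\gamma\max\bigl\{I(X:WZ)_\gamma,\ I(X:Z)_\gamma+S(W|Z)_\gamma\bigr\}\ge\chi .
 \label{eq:Lambda}
\end{equation}
Here $\gamma_{XWZ}$ ranges over extensions of $\sigma$ that are classical on $X$, with $Z$ of any finite dimension. The second entry equals the first plus $S(W|XZ)$.

\begin{proposition}\label{prop:converse}
Every code with $\delta_{\rm loc}\le\frac12$ has $R\ge\Lambda(\sigma)-f(\delta_{\rm loc})$. Moreover, $\Rlow\ge\Lambda(\sigma)$.
\end{proposition}

Polloreno conditions one position on the earlier outputs. We add the later labels, as in the Csisz\'ar--K\"orner sum identity~\cite{ck}, which retains the full term $I(X:Z)$.

\begin{lemma}\label{lem:single}
Let $\tau_{X^nUW^n}$ be classical on $X^nU$, with any law for the labels. If $n^{-1}\sum_i\tau_{X_iW_i}$ is within trace distance $t\le\frac12$ of $\sigma$, then
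\[
 H(p)+\frac{S(W^n|U)-H(X^n|U)}n\ge\Lambda(\sigma)-f(t).
\]
\end{lemma}
\begin{proof}
Draw $i$ uniformly, and let $\gamma'$ be the state of $X=X_i$, $W=W_i$, and $Z=(i,U,W_{<i},X_{>i})$. The increments of $S(W_{\le i}X_{>i}|U)$ in $i$ telescope, so
\[
 S(W^n|U)-H(X^n|U)=n\,[S(W|Z)-S(X|Z)]_{\gamma'} .
\]
Strong subadditivity gives $nS(W|XZ)_{\gamma'}\ge S(W^n|X^nU)\ge0$. Also $S(W|Z)-S(X|Z)=S(W|XZ)-S(X|WZ)$. The left side of the lemma is therefore at least each of
\[
 H(p)-S(X|WZ)_{\gamma'},\qquad H(p)-S(X|Z)_{\gamma'}+S(W|Z)_{\gamma'} .
\]
Uhlmann's theorem, followed by dephasing $X$, gives an admissible extension $\gamma$ of $\sigma$ within trace distance $\varepsilon=\sqrt{2t}$ of $\gamma'$. On $\gamma$ the two expressions are those of~\eqref{eq:Lambda}. In passing from $\gamma'$ to $\gamma$, a conditional entropy $S(A|B)$ changes by at most $2\varepsilon\log\dim A+(1+\varepsilon)h_2(\varepsilon/(1+\varepsilon))$~\cite{winter16}. Each expression thus changes by at most $f(t)$.
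\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
As in~\cite{polloreno}, we may take the seed finite and the messages pure. Indeed, Carath\'eodory's theorem makes the seed finite, and we then let it choose an eigenvector of the message state for every word in advance. Dilate each decoder to an isometry and measure its environment in a basis, with outcome $E$.

\emph{Local error.} With $U=(\nu,E)$, the output is pure given $X^nU$. Thus
\[
 I(X^n:U)+S(W^n|U)=I(X^n:EW^n|\nu)\le\log\dim M,
\]
and Lemma~\ref{lem:single} gives $R\ge\Lambda-f(\delta_{\rm loc})$.

\emph{Global error.} We test a random sample of positions and condition on success. This combines quantum sampling~\cite{bf} with a change of measure~\cite{tw}. Fix a one-site measurement that reads $X$ and applies a finite, rank-one, informationally complete POVM to $W$. Let $\mathcal Y$ be its outcome set and $y_*$ its law on $\sigma$. We compare laws on $\mathcal Y$ in the maximum norm. There is a constant $\kappa$ such that any classical--quantum state whose law is within $t$ of $y_*$ is within trace distance $\kappa t$ of $\sigma$.

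Take $0<\alpha\le\min\{1/4,1/(8\kappa)\}$, $n\ge1/\alpha$, and $m=\lceil\alpha n\rceil\le2\alpha n$. Measure a uniformly random set $B$ of $m$ positions, obtaining $Y_B$. Accept if the empirical law of $Y_B$ is within $\alpha$ of $y_*$. By Hoeffding's inequality~\cite{hoeffding}, $\sigma^{\otimes n}$ is rejected with probability at most $\beta=2|\mathcal Y|e^{-2m\alpha^2}$. The decoded state is therefore accepted with probability $s\ge1-\delta-\beta$.

Suppose that $s\ge\beta/\alpha$, so in particular $\log(1/s)\le m$. Let $X'W'$ denote the other $n-m$ positions, listed in order, and imagine measuring them too. Hoeffding's inequality also holds without replacement. Except with probability $\beta$, the empirical law on $B$ is thus within $\alpha$ of that on the whole block, and hence within $2\alpha$ of that on the complement. Conditioned on acceptance, the expected empirical law on the complement is within $3\alpha+\beta/s\le4\alpha$ of $y_*$. The mean one-site marginal of the conditioned state on $X'W'$ is therefore within $4\kappa\alpha$ of $\sigma$.

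We evaluate the remaining entropies in this conditioned state, with $V=(\nu,B,Y_B)$. For fixed $V$, and before $E$ is measured, the output vectors on $W'E$ lie in one linear image of $M$. The state of $W'$ is pure given $X'VE$. Hence
\[
 S(W'|VE)-H(X'|VE)=I(X':EW'|V)-H(X'|V)\le nR-H(X'|V).
\]
Before conditioning, $X'$ has law $p^{\otimes(n-m)}$ and is independent of $(\nu,B)$. Conditioning multiplies probabilities by at most $1/s$, and $Y_B$ has entropy at most $m\log|\mathcal Y|$. With $p_{\min}=\min_xp_x$, it follows that
\begin{align*}
 H(X'|V)&\ge\E\bigl[-\log p^{\otimes(n-m)}(X')\bigr]-\log(1/s)-m\log|\mathcal Y|\\
 &\ge(n-m)\bigl[H(p)-4\kappa\alpha\log(1/p_{\min})\bigr]-m\log(2|\mathcal Y|).
\end{align*}
Lemma~\ref{lem:single}, with flag $VE$, now gives
\[
 \Lambda\le\frac{R+2\alpha\log(2|\mathcal Y|)}{1-2\alpha}+4\kappa\alpha\log\frac1{p_{\min}}+f(4\kappa\alpha).
\]
Given $\eta>0$, choose $\alpha$ so small that this fails for all $R\le\Lambda-\eta$. Such codes must have $s<\beta/\alpha$, whence $1-\delta\le2|\mathcal Y|(1+1/\alpha)e^{-2\alpha^3n}$. Enlarging the prefactor covers $n<1/\alpha$. This proves~\eqref{eq:threshold} with $\Lambda$ in place of $\Rlow$.
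\end{proof}

\subsection{The exact gap for doubling sources}
We first treat one doubling. The use of a Weyl twirl to obtain an uncertainty relation follows the spirit of Christandl and Winter~\cite{cw}.

\begin{lemma}\label{lem:reflect}
Let $X=(a,\zeta)$ be the uniform label in~\eqref{eq:doubling}. Let $\gamma_{XWZ}$ be classical on $X$, with each conditional state $\gamma^x$ supported on $\ran V_x\otimes Z$. Then
\[
 I(X:WZ)\ge1+\log 2N-S(W|Z).
\]
\end{lemma}
\begin{proof}
Consider the reflection
\[
 T_x=2V_xV_x^\dagger-I=\zeta\ket1\!\bra0\otimes G_a+\bar\zeta\ket0\!\bra1\otimes G_a^\dagger .
\]
The labels $(a,\zeta)$ and $(a,-\zeta)$ give opposite reflections, so their isometries have orthogonal ranges. With $Y=(a,\zeta^2)$, this means $I(X:WZ)=1+I(Y:WZ)$. Conjugation by $T_x$ depends only on $y$. Call it $\mathcal T_y$. It fixes the conditional states of both labels, and hence their average $\gamma^y$. Unitary invariance and joint convexity give
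\[
 I(Y:WZ)=\E_yD\bigl(\gamma^y\|\mathcal T_y(\gamma_{WZ})\bigr)\ge D\bigl(\gamma_{WZ}\|\E_y\mathcal T_y(\gamma_{WZ})\bigr).
\]
Write $\gamma_{bc}$ for the blocks of $\gamma_{WZ}$ in the first qubit. The off-diagonal blocks of $\mathcal T_y(\gamma_{WZ})$ carry the sign $\zeta^2$ and average to zero. The diagonal blocks are $G_a^\dagger\gamma_{11}G_a$ and $G_a\gamma_{00}G_a^\dagger$. By the support condition, tracing $\mathbb C^N$ out of either $\gamma_{00}$ or $\gamma_{11}$ leaves $\gamma_Z/2$. Thus $\E_y\mathcal T_y(\gamma_{WZ})=I/(2N)\otimes\gamma_Z$, and the last relative entropy is $\log2N-S(W|Z)$.
\end{proof}

For the rest of this subsection, subscripts count doublings. Write $V_x=V_{x_1}\cdots V_{x_k}$, where $V_{x_j}:W_j\to W_{j-1}$, $W_0=W$, and $W_k=\mathbb C^N$. In any extension $\gamma$ of the source, $\gamma^x$ is supported on $\ran V_x\otimes Z$. Undoing $V_{x_1}\cdots V_{x_j}$ therefore defines a state on $XW_jZ$. Put
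\[
 \Delta_j=\log\dim W_j-S(W_j|X_{\le j}Z).
\]
Given $X_{<j}$, the label $X_j$ is still uniform, so Lemma~\ref{lem:reflect} applies to $X_jW_{j-1}Z$. Averaging it and using the chain rule,
\[
 1+\Delta_{j-1}\le I(X_j:W_{j-1}Z|X_{<j})=I(X_j:Z|X_{<j})+1+\Delta_j-\Delta_{j-1}.
\]
Thus $2\Delta_{j-1}\le\Delta_j+I(X_j:Z|X_{<j})$. The information terms are nonnegative and sum to $I(X:Z)$, so $\Delta_0\le2^{-k}\Delta_k+I(X:Z)$. Since $\Delta_k=\log N-S(W|XZ)$, we obtain
\[
 I(X:Z)+S(W|Z)-2^{-k}S(W|XZ)\ge k+(1-2^{-k})\log N .
\]
The left side is the average of the two entries in~\eqref{eq:Lambda} with weights $2^{-k}$ and $1-2^{-k}$. Hence $\Lambda\ge k+(1-2^{-k})\log N$. Proposition~\ref{prop:converse} and the achievability bound prove Theorem~\ref{thm:exact}.\qed

\subsection{An explicit gap for mixed cores}
A channel on each site converts any source to its reduced source, and it increases neither error. It therefore suffices to prove $\Lambda\ge\chi+\epsilon$ for a reduced source, which we assume from now on. For such a source the KI theorem~\cite{ki,hjpw} says that a channel fixing every $\omega_x$ has its Kraus operators in the span of the $\Pi_j$.

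Whereas~\cite{polloreno} recovers the side information $Z$ from $W$, we recover the label. The recovery channel then depends only on the source and can be iterated. We compare its powers with $\mathcal E$ in the completely positive order, as Gao \emph{et al.}~\cite{gjll} do for entropy decay.

\begin{lemma}\label{lem:mix}
We have $g>0$, and both $\mathcal N^\ell-\frac34\mathcal E$ and $C\mathcal E-\id$ are completely positive.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the unital $*$-algebra generated by the $K_{x,t}$. We recall why it is the full block-diagonal algebra, following the theory of sufficiency~\cite{jp}. By analyticity, $\mathcal A$ contains $u_x(z)=\omega_x^z\bar\omega^{-z}$ for all complex $z$. The identity $\bar\omega^{is}u_x(z)\bar\omega^{-is}=u_x(is)^\dagger u_x(z+is)$ makes $\mathcal A$ invariant under the modular group of $\bar\omega$. Takesaki's theorem~\cite{takesaki} then gives a conditional expectation onto $\mathcal A$ that preserves $\bar\omega$. Being an $\mathcal A$-bimodule map, it also preserves $\omega_x=K_{x,0}\bar\omega K_{x,0}^\dagger$. By the KI theorem it fixes every block-diagonal operator, so $\mathcal A=\bigoplus_j\mathcal B(Q_j)$.

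The channel $\mathcal P$ fixes the faithful state $\bar\omega$. The fixed points of its adjoint therefore form the commutant of $\mathcal A$~\cite{lindblad}, which is spanned by the $\Pi_j$. Each $\bar\rho_j$ is fixed by $\mathcal P$, and by dimension these states span its fixed space. In the Hilbert norm defining $g$, the orthogonal projection onto that space is $\mathcal E$, and $\mathcal P$ is a contraction~\cite{petz96}. Also $\mathcal{PE}=\mathcal{EP}=\mathcal E$. By strict convexity, $\mathcal N$ strictly shortens every vector not fixed by $\mathcal P$. Hence $g>0$, and $\mathcal N^\ell-\mathcal E$ has norm at most $(1-g)^\ell\le1/(4C)$.

Replace each map $\Phi$ by $\Gamma^{-1}\Phi\Gamma$, where $\Gamma(Y)=\bar\omega^{1/4}Y\bar\omega^{1/4}$. This preserves complete positivity and turns our norm into the Hilbert--Schmidt norm. All Kraus operators are block diagonal, so the unnormalized Choi matrices are supported on $\Pi=\sum_j\Pi_j\otimes\Pi_j^{T}$. That of $\mathcal E$ is $\sum_j\bar\rho_j^{1/2}\otimes(\bar\rho_j^{1/2})^T\ge\mu\Pi$. Put $d_Q=\sum_j\dim Q_j=\mu C$. The Choi matrix of $\mathcal N^\ell-\mathcal E$ has Hilbert--Schmidt norm at most $d_Q/(4C)=\mu/4$, and that of $\id$ is at most $d_Q\Pi$. Both claims follow.
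\end{proof}

Fix an extension $\gamma$, and write $\chi+\Delta$ for the larger entry in~\eqref{eq:Lambda}. Put $\rho=\gamma_{WZ}$ and $\tau=\mathcal E(\rho)$, with channels acting on $W$ only. If $J$ is the result of measuring the sector, then
\[
 D(\rho\|\tau)=\sum_jq_jS(\bar\rho_j)+S(J|Z)-S(W|Z).
\]
Since $J$ is classical, $I(X:Z)+S(J|Z)\ge I(X:JZ)\ge I(X:J)$. With~\eqref{eq:r}, the two entries of~\eqref{eq:Lambda} give
\begin{equation}
 I(X:Z|W)\le\Delta,\qquad D(\rho\|\tau)\ge r-\Delta .
 \label{eq:two}
\end{equation}

The universal recovery theorem~\cite{jrsww} states that $I(X:Z|W)\ge-\log F(\gamma,\mathcal R(\rho))$, where $\mathcal R:W\to XW$ is the channel $\mathcal P$ of~\eqref{eq:petz} with the index $x$ recorded in $X$. The purified distance $P=\sqrt{1-F}$ is a metric that contracts under channels, and $P^2$ is convex in each argument. Discarding $X$ thus gives
\[
 P(\rho,\mathcal N\rho)^2\le\tfrac12P(\rho,\mathcal P\rho)^2\le\tfrac12\Delta\ln2 .
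\]
By Lemma~\ref{lem:mix}, $\mathcal N^\ell=\frac34\mathcal E+\frac14\mathcal M$ for a channel $\mathcal M$, which must fix $\tau$. Hence $P(\mathcal N^\ell\rho,\tau)\le\frac12P(\rho,\tau)$. The triangle inequality gives $P(\rho,\mathcal N^\ell\rho)\le\ell P(\rho,\mathcal N\rho)$. Therefore $P(\rho,\tau)\le2\ell P(\rho,\mathcal N\rho)$, and
\begin{equation}
 P(\rho,\tau)^2\le2\ell^2\Delta\ln2 .
 \label{eq:close}
\end{equation}

It remains to convert this distance into relative entropy. We use the distributions of Nussbaum and Szko\l a~\cite{ns}; see~\cite{fo} for similar estimates. For $u\ge0$ and $T\ge1$,
\begin{equation}
 u\ln u-u+1\le(3+\ln T)(\sqrt u-1)^2+u^2/T .
 \label{eq:scalar}
\end{equation}
To check this, put $v=\sqrt u$ and use $\ln v\le v-1$. For $v\le1$ the left side is at most $(2v+1)(v-1)^2$. For $v\ge1$ it equals $(v-1)^2\ln u+2(2v-1)\ln v-v^2+1$, which is at most $(3+\ln u)(v-1)^2$. Then use $\ln u\le\ln T+u/T$ and $(v-1)^2\le u$.

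Lemma~\ref{lem:mix} gives $\rho\le C\tau$. On the support of $\tau$, let $(a_k,\phi_k)$ and $(b_l,\psi_l)$ be the eigenvalues and eigenvectors of $\rho$ and $\tau$. Average~\eqref{eq:scalar} at $u=a_k/b_l$ with weights $b_l|\langle\phi_k|\psi_l\rangle|^2$ to get
\[
 D(\rho\|\tau)\ln2\le(3+\ln T)\bigl(2-2\Tr\sqrt\rho\sqrt\tau\bigr)+\frac{\Tr\rho^2\tau^{-1}}T .
\]
Here $\Tr\rho^2\tau^{-1}\le C$, and H\"older's inequality gives $\Tr\sqrt\rho\sqrt\tau\ge F(\rho,\tau)$. Choose $T=3C/r$, which exceeds one because $r\le\log d_Q\le C$. Equations~\eqref{eq:two} and~\eqref{eq:close} now yield
\[
 r-\Delta\le4\ell^2\bigl[3+\ln(3C/r)\bigr]\Delta+r/2 .
\]
Since $3+\ln3+\frac14<5$, this implies $\Delta\ge\epsilon$. Thus $\Lambda\ge\chi+\epsilon$, and Proposition~\ref{prop:converse} completes the proof of Theorem~\ref{thm:main}.\qed

\clearpage
\appendix
\section*{Supplementary material}
We extend the first part of Corollary~\ref{cor:worst} to all values of the Holevo information. The proofs in Section~\ref{sec:proof} do not rely on this extension.

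\section{The Largest Rate at Any Holevo Information}
\begin{theorem}[Worst-case rate]\label{thm:all}
For every $d\ge2$ and every real $c\ge0$,
\[
 -3\log\lceil\log d\rceil-4\le R^*(d,c)-(1-2^{-c})\log d\le2 .
\]
The lower bound also holds with $\Rlow$ in place of $\Rcr$ in the definition of $R^*$.
\end{theorem}

Let $W=\mathbb C^m\otimes B$ with $B=\mathbb C^N$. Let $\Pi$ project onto $s\ge1$ Fourier basis vectors of $\mathbb C^m$, so that each diagonal entry of $\Pi$ equals $\lambda=s/m$. The label $x=(x_1,\ldots,x_m)$ lists independent uniform Weyl indices, and
\begin{equation}
 \omega_x=O_x\,\frac{\Pi\otimes I}{sN}\,O_x^\dagger,\qquad O_x=\sum_{j=1}^m\pr j\otimes G_{x_j}.
 \label{eq:frame}
\end{equation}
Each signal has entropy $\log sN$, so $\chi\le\log(1/\lambda)$.

\begin{lemma}[Independently rotated blocks]\label{lem:frame}
The source~\eqref{eq:frame} has $\Lambda\ge(1-\lambda)\log N-2\log m-\log e$.
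\end{lemma}
\begin{proof}
We measure entropies in nats in this proof. Fix an extension $\gamma$, restrict $Z$ to the support of $\gamma_Z$, and set $\tau=I_B/N\otimes\gamma_Z$. On $BZ$ define
\[
 \theta^x_j=\bra jO_x^\dagger\gamma^xO_x\ket j,\qquad
 \theta^x=\sum_j\theta^x_j,\qquad
 \eta_j=\bra j\gamma_{WZ}\ket j=\E_xG_{x_j}\theta^x_jG_{x_j}^\dagger .
\]
The state $O_x^\dagger\gamma^xO_x$ is supported on $\Pi\otimes I$, and $\Pi\pr j\Pi\le\lambda I$. Hence $\theta^x_j\le\lambda\theta^x$.

\emph{A test operator.} Put $L_j=\ln(\tau+\eta_j)-\ln\tau$ and $H_x=\sum_jG_{x_j}^\dagger L_jG_{x_j}$. Operator monotonicity of the logarithm gives $L_j\ge0$ and $\Tr\eta_j\ln(\tau+\eta_j)\ge\Tr\eta_j\ln\eta_j$. Dephasing $\mathbb C^m$ raises entropy by at most $\ln m$. Therefore
\begin{equation}
 \lambda\,\E_x\Tr\theta^xH_x\ge\sum_j\Tr\eta_jL_j\ge\ln N-S(W|Z)-\ln m .
 \label{eq:test}
\end{equation}

\emph{Its exponential moment.} The Weyl operators commute with $\tau$, so
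\[
 \ln\tau+H_x=(1-m)\ln\tau+\sum_j\ln\bigl(\tau+G_{x_j}^\dagger\eta_jG_{x_j}\bigr).
\]
By Lieb's theorem~\cite{lieb}, $Y\mapsto\Tr\exp(A+\ln Y)$ is concave on positive definite matrices for Hermitian $A$. Following Tropp~\cite{tropp}, apply Jensen's inequality to one $x_j$ at a time. This replaces $G_{x_j}^\dagger\eta_jG_{x_j}$ by $\bar\eta_j=I_B/N\otimes\Tr_B\eta_j$. Since $\sum_j\bar\eta_j=\tau$, operator concavity gives $\sum_j\ln(\tau+\bar\eta_j)\le m\ln[(1+1/m)\tau]$. Thus
\[
 \E_x\Tr\exp(\ln\tau+H_x)\le(1+1/m)^m\le e .
\]

\emph{Combining the estimates.} The Gibbs variational principle states that $\Tr\theta^xH_x\le D(\theta^x\|\tau)+\ln\Tr\exp(\ln\tau+H_x)$. Subadditivity gives $S(\theta^x)\ge S(\gamma^x)-\ln m$. Averaging over $x$,
\begin{align*}
 \E_x\Tr\theta^xH_x&\le\ln N+S(Z)-S(WZ|X)+\ln m+1\\
 &=\ln N+I(X:WZ)-S(W|Z)+\ln m+1 .
\end{align*}
Together with~\eqref{eq:test}, this yields
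\[
 \lambda I(X:WZ)+(1-\lambda)S(W|Z)\ge(1-\lambda)\ln N-2\ln m-1 .
\]
The left side is at most the larger entry in~\eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The upper bound is~\eqref{eq:upper}. For the lower bound take $m=\lceil\log d\rceil$, $s=\lceil m2^{-c}\rceil$, and $N=\lfloor d/m\rfloor\ge d/(2m)$. The source~\eqref{eq:frame} embeds in $\mathbb C^d$. It has $2^{-c}\le\lambda\le2^{-c}+1/m$, and hence $\chi\le c$. Proposition~\ref{prop:converse} and Lemma~\ref{lem:frame} give
\[
 \Rlow\ge(1-\lambda)\log d-3\log m-1-\log e\ge(1-2^{-c})\log d-3\log m-4 .\qedhere
\]
\end{proof}

If $2^{-c}$ is rational, we can keep $m$ and $s$ fixed as $d$ grows. The error term is then a constant depending only on $c$.

\begin{thebibliography}{99}
\bibitem{horodecki} M. Horodecki, Phys. Rev. A \textbf{57}, 3364 (1998).
\bibitem{bcfjs} H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa, and B. Schumacher, On quantum coding for ensembles of mixed states, arXiv:quant-ph/0008024.
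\bibitem{winter02} A. Winter, Compression of sources of probability distributions and density operators, arXiv:quant-ph/0208131.
\bibitem{bennett} C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor, and A. Winter, IEEE Trans. Inf. Theory \textbf{60}, 2926 (2014).
\bibitem{schumacher} B. Schumacher, Phys. Rev. A \textbf{51}, 2738 (1995).
\bibitem{dur} W. D\"ur, G. Vidal, and J. I. Cirac, Phys. Rev. A \textbf{64}, 022308 (2001).
\bibitem{polloreno} A. M. Polloreno, A Koashi--Imoto criterion for Holevo-rate visible compression, arXiv:2611.33129.
\bibitem{ki} M. Koashi and N. Imoto, Phys. Rev. A \textbf{66}, 022318 (2002).
\bibitem{jrs} R. Jain, J. Radhakrishnan, and P. Sen, A direct sum theorem in communication complexity via message compression, ICALP 2003.
\bibitem{bhn} S. Bab Hadiashar and A. Nayak, Quantum \textbf{4}, 286 (2020).
\bibitem{kl} S. Kundu and O. Lalonde, Near-optimal entanglement-communication tradeoffs for remote state preparation, arXiv:2602.09428.
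\bibitem{alt} A. Anshu, D. Leung, and D. Touchette, Incompressibility of classical distributions, arXiv:1911.09126.
\bibitem{kuroiwa} K. Kuroiwa, Exponential strong converse for blind quantum data compression, arXiv:2609.38328.
\bibitem{wolff} L. H. Wolff, M. Christandl, B. Durhuus, C. Hirche, and A. Winter, Incompressible quantum information, arXiv:2611.28361.
\bibitem{ck} I. Csisz\'ar and J. K\"orner, IEEE Trans. Inf. Theory \textbf{24}, 339 (1978).
\bibitem{winter16} A. Winter, Commun. Math. Phys. \textbf{347}, 291 (2016).
\bibitem{bf} N. J. Bouman and S. Fehr, Sampling in a quantum population, and applications, CRYPTO 2010.
\bibitem{tw} H. Tyagi and S. Watanabe, IEEE Trans. Inf. Theory \textbf{66}, 689 (2020).
\bibitem{hoeffding} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).
\bibitem{cw} M. Christandl and A. Winter, Uncertainty, monogamy, and locking of quantum correlations, arXiv:quant-ph/0501090.
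\bibitem{hjpw} P. Hayden, R. Jozsa, D. Petz, and A. Winter, Commun. Math. Phys. \textbf{246}, 359 (2004).
\bibitem{gjll} L. Gao, M. Junge, N. LaRacuente, and H. Li, Complete positivity order and relative entropy decay, arXiv:2209.11684.
\bibitem{jp} A. Jen\v cov\'a and D. Petz, Commun. Math. Phys. \textbf{263}, 259 (2006).
\bibitem{takesaki} M. Takesaki, J. Funct. Anal. \textbf{9}, 306 (1972).
\bibitem{lindblad} G. Lindblad, Lett. Math. Phys. \textbf{47}, 189 (1999).
\bibitem{petz96} D. Petz, Linear Algebra Appl. \textbf{244}, 81 (1996).
\bibitem{jrsww} M. Junge, R. Renner, D. Sutter, M. M. Wilde, and A. Winter, Ann. Henri Poincar\'e \textbf{19}, 2955 (2018).
\bibitem{ns} M. Nussbaum and A. Szko\l a, Ann. Statist. \textbf{37}, 1040 (2009).
\bibitem{fo} S. T. Flammia and R. O'Donnell, Quantum \textbf{8}, 1381 (2024).
\bibitem{lieb} E. H. Lieb, Adv. Math. \textbf{11}, 267 (1973).
\bibitem{tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
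\end{thebibliography}
\end{document}
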